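\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}

\title{Quasi-normal MAD families exist in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in ZFC that there is a MAD family whose Isbell--Mr\'owka space is quasi-normal. This solves Kalantan's problem on the existence of partly normal MAD families, for which all previous examples required additional hypotheses. Our family is finitely tight: for any finitely many positive sets, a single member has infinite intersection with all of them. The main step is to prove that every MAD family of size less than $\nonM$ has a finitely tight restriction. We also obtain in ZFC, for every $n\geq 1$, a MAD family which is $n$-partly normal but not $(n+1)$-partly normal.
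\end{abstract}

\maketitle

\section{Introduction}

Several classical weakenings of normality are obtained by asking only that closed sets of a special form be separated. A subset of a space is \emph{regular closed} if it is the closure of an open set, and \emph{$\pi$-closed} if it is a finite intersection of regular closed sets. Two sets are \emph{separated} if they are contained in disjoint open sets. A regular space is called
\begin{itemize}
\item \emph{almost-normal} if every regular closed set is separated from every closed set disjoint from it,
\item \emph{quasi-normal} if any two disjoint $\pi$-closed sets are separated,
\item \emph{partly normal} if every regular closed set is separated from every $\pi$-closed set disjoint from it,
\item \emph{$n$-partly normal} if the previous condition holds for intersections of at most $n$ regular closed sets, and
\item \emph{mildly normal} if it is $1$-partly normal.
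\end{itemize}
Each property in this list implies the ones below it. We refer to \cite{GS} for these implications and for the history of the notions.

Spaces associated to almost disjoint families are a standard test for such properties. Let $N$ be a countably infinite set. An infinite family $\cA\subseteq[N]^\omega$ is \emph{almost disjoint} if distinct members of $\cA$ have finite intersection. It is a \emph{MAD family} if, in addition, every infinite subset of $N$ has infinite intersection with one of its members. The \emph{Isbell--Mr\'owka space} $\Psi(\cA)$ has underlying set $N\cup\cA$. The points of $N$ are isolated, and the basic neighborhoods of $a\in\cA$ are the compact open sets $\{a\}\cup(a\setminus F)$ with $F$ finite. We say that $\cA$ has one of the properties above when $\Psi(\cA)$ has it.

If $\cA$ is MAD, then $\Psi(\cA)$ is pseudocompact but not countably compact, so it is never normal. This raises the problem of how much normality is compatible with maximality. The following question is due to L. Kalantan (see \cite{GS}).

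\begin{question}\label{qK}
Is there a partly normal MAD family?
\end{question}

As reported in \cite{GS}, Kalantan obtained a quasi-normal MAD family from CH. To state the best result known so far, define the \emph{trace} of $X\subseteq N$ on a MAD family $\cA$ by
$$\tr(X)=\{a\in\cA:|a\cap X|=\omega\}.$$
Let $\cI(\cA)$ be the ideal generated by $\cA$ and the finite sets, and call the sets outside $\cI(\cA)$ \emph{positive}. By maximality, a set is positive exactly when its trace is infinite. The family $\cA$ has \emph{true cardinality $\mathfrak c$} if every positive set has a trace of size $\mathfrak c$, and it is \emph{completely separable} if every positive set contains a member of $\cA$. Completely separable MAD families have true cardinality $\mathfrak c$ (see \cite{GS,HS}).

Assuming that there is a MAD family of true cardinality $\mathfrak c$, S. Garc\'ia-Bal\'an and P. Szeptycki \cite{GS} constructed:
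\begin{itemize}
\item a quasi-normal MAD family which is not almost-normal, and
\item for every $n\geq1$, an $n$-partly normal MAD family which is not $(n+1)$-partly normal.
\end{itemize}
Their hypothesis holds if $\mathfrak s\leq\mathfrak a$ or if $\mathfrak c<\aleph_\omega$, by the work of S. Shelah \cite{Sh} and of H. Mildenberger, D. Raghavan and J. Stepr\=ans \cite{MRS} on completely separable MAD families. It is not known to hold in ZFC.

In this paper we answer Question \ref{qK} in ZFC and remove the hypothesis from both of the results above. The examples come from the following property.

\begin{definition}
Let $n\geq 1$. A MAD family $\cA$ is \emph{$n$-tight} if $\bigcap_{i<n}\tr(X_i)\neq\emptyset$ for all positive sets $X_0,\dots,X_{n-1}$. It is \emph{finitely tight} if it is $n$-tight for every $n$.
\end{definition}

Requiring the same for countably many positive sets gives the well-known \emph{tight} MAD families. These exist under several additional assumptions, such as $\mathfrak b=\mathfrak c$ or $\mathfrak a<\operatorname{cov}(\mathcal M)$; see \cite{HG,Ku}. We prove that the finite version needs no assumption.

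In Section \ref{ssmall} we show that every MAD family of size less than $\nonM$ has a finitely tight restriction. This covers all the models in which the hypothesis of \cite{GS} might fail. In Section \ref{szfc} we deduce that finitely tight MAD families exist and that they are quasi-normal. This cannot be improved to almost-normality: consistently no MAD family is almost-normal \cite{Co}, although such families consistently exist \cite{CRR}. In Section \ref{shier} we separate the levels of partial normality by MAD families.

For cardinal invariants we follow \cite{Bl}. In particular, $\mathfrak a$ is the least size of a MAD family, $\mathfrak s$ is the splitting number and $\nonM$ is the least size of a nonmeager set of reals. If $\cA$ is MAD and $X$ is positive, the \emph{restriction}
$$\cA\rest X=\{a\cap X:a\in\tr(X)\}$$
is a MAD family on $X$, and its positive sets are the positive subsets of $X$. The map $a\mapsto a\cap X$ is a bijection from $\tr(X)$ onto $\cA\rest X$. We will often use that $X\subseteq^*Y$ implies $\tr(X)\subseteq\tr(Y)$.

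\section{Finitely tight restrictions of small MAD families}\label{ssmall}

For the examples of Section \ref{shier} we need many disjoint subfamilies, each of which witnesses finite tightness. We therefore work with the following relative notion.

\begin{definition}
Let $\cA$ be a MAD family on $N$, let $\cE\subseteq\cA$ and let $X$ be positive. We say that $\cE$ is \emph{$n$-tight on $X$} if $\cE\cap\bigcap_{i<n}\tr(X_i)\neq\emptyset$ for all positive $X_0,\dots,X_{n-1}\subseteq X$.

A \emph{finitely tight partition} of $\cA$ is a partition $(\cA_j:j\in\omega)$ of $\cA$ such that each $\cA_j$ is $n$-tight on $N$ for every $n\geq1$.
\end{definition}

The intersections in this definition are automatically infinite, since each $X_i$ remains positive after finitely many members of $\cA$ are subtracted from it. Also, if $\cE$ is $n$-tight on $X$, then it is $n$-tight on every positive $Y\subseteq^*X$.

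We start with two known lemmas, whose short proofs we include. The first is part of Mathias' theorem that the positive sets of a MAD family form a happy family \cite{Ma}.

\begin{lemma}\label{happy}
Let $\cA$ be MAD and let $X_0\supseteq X_1\supseteq\cdots$ be positive. There is a positive $Y\subseteq X_0$ such that $Y\subseteq^*X_n$ for every $n$.
\end{lemma}

\begin{proof}
We recursively choose distinct $a_k\in\cA$ and infinite sets $b_k\subseteq a_k\cap X_k$ such that $b_k\subseteq^*X_n$ for every $n$. At step $k$, the sets $X_n\setminus\bigcup_{i<k}a_i$ are infinite and decrease with $n$. So they have an infinite pseudointersection $Z\subseteq X_k\setminus\bigcup_{i<k}a_i$. Pick $a_k\in\tr(Z)$ and let $b_k=a_k\cap Z$.

The set $Y=\bigcup_k b_k$ is positive, and $Y\setminus X_n\subseteq\bigcup_{k<n}(b_k\setminus X_n)$ is finite for every $n$.
\end{proof}

The second is the countable version of P. Simon's partition argument \cite{Si}.

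\begin{lemma}\label{simon}
Let $\cA$ be a MAD family on $N$. There are a positive set $X$ and a partition $(\cE_j:j\in\omega)$ of $\tr(X)$ such that each $\cE_j$ is $1$-tight on $X$.
\end{lemma}

\begin{proof}
Let $\{O_k:k\in\omega\}$ be a base for the Cantor set topology of $\mathcal P(N)$, and let $X_0=N$. If $X_k$ has a positive subset whose trace is disjoint from $O_k$, let $X_{k+1}$ be such a subset. Otherwise let $X_{k+1}=X_k$. By Lemma \ref{happy}, fix a positive $X$ almost contained in every $X_k$.

Suppose that $O_k$ meets $\tr(X)$. Then it meets $\tr(X_{k+1})$, so the second alternative occurred at step $k$. Hence $O_k$ meets $\tr(Y)=\tr(Y\cap X_k)$ for every positive $Y\subseteq X$.

As $\tr(X)$ is an infinite subset of a metrizable space, there are pairwise disjoint basic open sets $O_{k_j}$, $j\in\omega$, all of which meet it. Any partition of $\tr(X)$ with $\cE_j\supseteq\tr(X)\cap O_{k_j}$ is as required.
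\end{proof}

A hereditary failure of $n$-tightness produces an $n$-branching tree of positive sets in which every member of the family misses a successor of every node. We want a branch that passes, for each member, through a successor missed by that member. To find it we use the following characterization, due to T. Bartoszy\'nski and A. Miller (see \cite[Theorem 2.4.7]{BJ}).

\begin{theorem}\label{ed}
The cardinal $\nonM$ is the least size of a family $\mathcal G\subseteq\omega^\omega$ such that every $e\in\omega^\omega$ agrees infinitely often with some member of $\mathcal G$.\qed
\end{theorem}

In the language of \cite{NR}, the next lemma says that $\nonM$ is a lower bound for the localization numbers. We do not know a reference for this inequality, so we prove it.

\begin{lemma}\label{guess}
Let $n\geq1$ and let $\cF$ be a family of fewer than $\nonM$ functions from $n^{<\omega}$ to $n$. There is $x\in n^\omega$ such that, for every $f\in\cF$, we have $x(k)=f(x\rest k)$ for infinitely many $k$.
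\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Assume the lemma for $n$, and let $\cF$ be a family of fewer than $\nonM$ functions from $(n+1)^{<\omega}$ to $n+1$. We regard the symbol $n$ as a blank, and write $\beta_l$ for the sequence of $l$ blanks. The sequence $x$ will be obtained by inserting blanks into an element of $n^\omega$.

For $f\in\cF$ and $u\in(n+1)^{<\omega}$, let $g_f(u)$ be the least $l$ such that $f(u\conc\beta_l)=n$. If there is no such $l$, let $g_f(u)=0$. The set $(n+1)^{<\omega}$ is countable, so by Theorem \ref{ed} there is $e:(n+1)^{<\omega}\to\omega$ such that, for each $f\in\cF$,
\begin{equation}\label{eqed}
e(u)\neq g_f(u)\quad\text{for all but finitely many }u.
\end{equation}
Recursively define $\varphi,\varphi^+:n^{<\omega}\to(n+1)^{<\omega}$ by
$$\varphi(\emptyset)=\emptyset,\qquad
\varphi^+(s)=\varphi(s)\conc\beta_{e(\varphi(s))},\qquad
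\varphi(s\conc i)=\varphi^+(s)\conc i\quad(i<n).$$
For $f\in\cF$, define $f':n^{<\omega}\to n$ by
$$f'(s)=\begin{cases}f(\varphi^+(s))&\text{if }f(\varphi^+(s))<n,\\ 0&\text{otherwise.}\end{cases}$$
Let $y\in n^\omega$ be given by the inductive hypothesis for $\{f':f\in\cF\}$, and let $x=\bigcup_j\varphi(y\rest j)$.

Fix $f\in\cF$, and suppose towards a contradiction that $x(k)\neq f(x\rest k)$ for all $k\geq k_0$. The lengths of the sequences $\varphi(y\rest j)$ strictly increase with $j$. By \eqref{eqed} and the choice of $y$, we can therefore find $j$ such that $u=\varphi(y\rest j)$ satisfies
$$|u|\geq k_0,\qquad e(u)\neq g_f(u),\qquad y(j)=f'(y\rest j).$$
For every $l<e(u)$, the sequence $u\conc\beta_l$ is an initial segment of $x$ which is followed by a blank, and so $f(u\conc\beta_l)\neq n$. If $f(u\conc\beta_{e(u)})$ were equal to $n$, we would get $g_f(u)=e(u)$. Thus $f(\varphi^+(y\rest j))<n$, and consequently
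$$f(\varphi^+(y\rest j))=f'(y\rest j)=y(j).$$
But $\varphi^+(y\rest j)$ is an initial segment of $x$ of length at least $k_0$, and it is followed by $y(j)$. This contradicts the choice of $k_0$.
\end{proof}

\begin{proposition}\label{dense}
Let $\cA$ be a MAD family on $N$, let $\cE\subseteq\cA$ be $1$-tight on $N$, and let $n\geq1$. Assume one of the following:
\begin{enumerate}
\item $|\cE|<\nonM$, or
\item $n=2$ and $|\cE|<\mathfrak c$.
\end{enumerate}
Then every positive set has a positive subset on which $\cE$ is $n$-tight.
\end{proposition}

\begin{proof}
Suppose that a positive set $X$ has no such subset. Then we can recursively choose positive sets $X_s$, for $s\in n^{<\omega}$, such that $X_\emptyset=X$ and, for every $s$,
$$X_{s\conc i}\subseteq X_s\ \text{ for all }i<n\qquad\text{and}\qquad\cE\cap\bigcap_{i<n}\tr(X_{s\conc i})=\emptyset.$$
For $a\in\cE$ and $s\in n^{<\omega}$, let $f_a(s)$ be the least $i<n$ for which $a\cap X_{s\conc i}$ is finite.

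There is $x\in n^\omega$ such that for every $a\in\cE$ there is $k$ with $x(k)=f_a(x\rest k)$. Under (1), this follows from Lemma \ref{guess}. Under (2), for each $a$ there is exactly one $x\in2^\omega$ satisfying $x(k)\neq f_a(x\rest k)$ for all $k$, so fewer than $\mathfrak c$ sequences are excluded.

By Lemma \ref{happy}, there is a positive $Y$ almost contained in every $X_{x\rest k}$. As $\cE$ is $1$-tight, we may pick $a\in\cE\cap\tr(Y)$. Then $a\cap X_{x\rest(k+1)}$ is infinite for every $k$. This fails for any $k$ with $x(k)=f_a(x\rest k)$, a contradiction.
\end{proof}

The following theorem is an analogue of the known fact that every MAD family of size less than $\operatorname{cov}(\mathcal M)$ has a tight restriction (see \cite{HG,Ku}).

\begin{theorem}\label{small}
Every MAD family of size less than $\nonM$ has a restriction which admits a finitely tight partition.
\end{theorem}

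\begin{proof}
By passing to the restriction given by Lemma \ref{simon}, we may assume that our family $\cA$, on a set $N$, has a partition $(\cA_j:j\in\omega)$ into pieces which are $1$-tight on $N$. Enumerate $\omega\times(\omega\setminus\{0\})$ as $\{(j_k,n_k):k\in\omega\}$. By Proposition \ref{dense}, there are positive sets $X_0\supseteq X_1\supseteq\cdots$ such that $\cA_{j_k}$ is $n_k$-tight on $X_k$.

Let $Y$ be a positive set almost contained in every $X_k$. Each $\cA_j$ is $n$-tight on $Y$ for every $n$. Hence the sets $\{a\cap Y:a\in\cA_j\cap\tr(Y)\}$, for $j\in\omega$, form a finitely tight partition of $\cA\rest Y$.
\end{proof}

\section{A quasi-normal MAD family in ZFC}\label{szfc}

When there are no small MAD families, we use the following result.

\begin{theorem}[\cite{MRS}, building on \cite{Sh}]\label{cs}
If $\mathfrak s\leq\mathfrak a$, then there is a completely separable MAD family, and hence a MAD family of true cardinality $\mathfrak c$.\qed
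\end{theorem}

The next proposition is the argument of \cite{GS}, with the partition added. The technique of replacing finitely many members by their union goes back to Mr\'owka \cite{Mr}.

\begin{proposition}\label{large}
If there is a MAD family of true cardinality $\mathfrak c$, then there is a MAD family of size $\mathfrak c$ which admits a finitely tight partition.
\end{proposition}

\begin{proof}
Let $\cA$ be a MAD family of true cardinality $\mathfrak c$. Let $\{(j_\alpha,\cX_\alpha):\alpha<\mathfrak c\}$ list all pairs consisting of a natural number and a nonempty finite collection of positive sets. Recursively choose pairwise disjoint finite sets $F_\alpha\subseteq\cA$ such that $F_\alpha\cap\tr(X)\neq\emptyset$ for every $X\in\cX_\alpha$. This is possible because each of these traces has size $\mathfrak c$, while fewer than $\mathfrak c$ members are used before step $\alpha$. Let
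$$\cB=\Big\{\bigcup F_\alpha:\alpha<\mathfrak c\Big\}\cup\Big(\cA\setminus\bigcup_{\alpha<\mathfrak c}F_\alpha\Big).$$
Then $\cB$ is a MAD family of size $\mathfrak c$ with $\cI(\cB)=\cI(\cA)$, so both families have the same positive sets. Put $\bigcup F_\alpha$ in $\cB_{j_\alpha}$ for each $\alpha$, and put the remaining members in $\cB_0$. The partition $(\cB_j:j\in\omega)$ is finitely tight.
\end{proof}

We now combine the two constructions. A similar division into cases was used by O. Guzm\'an to obtain a $+$-Ramsey MAD family \cite{Gu}.

\begin{theorem}\label{main}
There is a MAD family which admits a finitely tight partition. In particular, there is a finitely tight MAD family.
\end{theorem}

\begin{proof}
\textbf{Case 1:} $\mathfrak a<\nonM$. Apply Theorem \ref{small} to a MAD family of size $\mathfrak a$.

\textbf{Case 2:} $\nonM\leq\mathfrak a$. Since $\mathfrak s\leq\nonM$ holds in ZFC \cite{Bl}, we have $\mathfrak s\leq\mathfrak a$. Apply Theorem \ref{cs} and Proposition \ref{large}.
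\end{proof}

We turn to the topological consequences. For $m,n\geq1$, call a space \emph{$(m,n)$-normal} if every intersection of $m$ regular closed sets is separated from every intersection of $n$ regular closed sets disjoint from it. Repetitions are allowed, so the property becomes stronger as $m$ and $n$ grow. For regular spaces, $n$-partly normal means $(1,n)$-normal, and quasi-normal means $(m,n)$-normal for all $m$ and $n$.

Since $N$ is a dense set of isolated points of $\Psi(\cA)$, the regular closed subsets of $\Psi(\cA)$ are exactly the sets
$$\cl(X)=X\cup\tr(X),\qquad X\subseteq N.$$
If $X\in\cI(\cA)$, then $\cl(X)$ is compact, as it is closed and is covered by a finite set together with finitely many sets of the form $\{a\}\cup a$.

\begin{proposition}\label{normal}
Every $(m+n)$-tight MAD family is $(m,n)$-normal.
\end{proposition}

\begin{proof}
Suppose that $F=\bigcap_{i<m}\cl(X_i)$ and $G=\bigcap_{j<n}\cl(Y_j)$ are disjoint. The traces of the sets $X_i$ and $Y_j$ have no common member, so one of these sets is not positive. Hence one of $F$ and $G$ is compact. In a regular space, a compact set is separated from every closed set disjoint from it.
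\end{proof}

\begin{proposition}\label{notalmost}
No $2$-tight MAD family is almost-normal.
\end{proposition}

\begin{proof}
Let $\cA$ be a $2$-tight MAD family on $N$. Choose distinct $a_k\in\cA$ for $k\in\omega$, and let
$$X=\bigcup_{k\in\omega}\Big(a_{2k}\setminus\bigcup_{i<2k}a_i\Big).$$
Then $a_k\in\tr(X)$ exactly when $k$ is even. The regular closed set $\cl(X)$ is disjoint from the closed set $\cA\setminus\tr(X)$.

Suppose that $U\supseteq\cl(X)$ and $W\supseteq\cA\setminus\tr(X)$ are disjoint and open. Both $U\cap N$ and $W\cap N$ are positive, so some $a\in\cA$ has infinite intersection with both. However, the point $a$ belongs to $U$ or to $W$, so the set $a$ is almost contained in one of them. This is a contradiction.
\end{proof}

Theorem \ref{main} and the last two propositions give the answer to Question \ref{qK}.

\begin{theorem}\label{quasi}
There is a MAD family which is quasi-normal, and hence partly normal, but not almost-normal.\qed
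\end{theorem}

For mild normality we can also make the family as small as possible.

\begin{corollary}\label{sizea}
There is a $2$-tight, and hence mildly normal, MAD family of size $\mathfrak a$.
\end{corollary}

\begin{proof}
If $\mathfrak a=\mathfrak c$, use Theorem \ref{cs} and Proposition \ref{large}. If $\mathfrak a<\mathfrak c$, let $\cA$ be a MAD family of size $\mathfrak a$. By Proposition \ref{dense}(2) with $\cE=\cA$, it has a $2$-tight restriction. This restriction is a MAD family of size at most $\mathfrak a$, so its size is $\mathfrak a$.
\end{proof}

Our proofs give a finitely tight family of size $\mathfrak a$ unless $\nonM\leq\mathfrak a<\mathfrak c$. We do not know what happens in that case.

\begin{question}
Is there, in ZFC, a finitely tight MAD family of size $\mathfrak a$? Is there one of size $\mathfrak c$?
\end{question}

\section{On the levels of partial normality of MAD families}\label{shier}

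In this section we use finitely tight partitions to show that Proposition \ref{normal} is sharp.

\begin{theorem}\label{levels}
For every $k\geq2$ there is a $k$-tight MAD family which is $(m,n)$-normal if and only if $m+n\leq k$.
\end{theorem}

\begin{proof}
Let $V=\{0,\dots,k\}$. By Theorem \ref{main}, after merging some of the pieces, there is a MAD family $\cA$ on a set $N$ with a partition $(\cA_v:v\in V)$ such that each $\cA_v$ is $n$-tight on $N$ for every $n$. In particular, each $\cA_v$ is infinite. Let
$$\cB=\bigcup_{v\in V}\big\{a\times\{v\},\ a\times(V\setminus\{v\}):a\in\cA_v\big\}.$$
This family is obtained from the MAD family $\{a\times V:a\in\cA\}$ by dividing each member into two infinite parts. Hence it is a MAD family on $N\times V$.

For $X\subseteq\Psi(\cB)$ and $v\in V$, write $X^v=\{t\in N:(t,v)\in X\}$. A set $X\subseteq N\times V$ is positive for $\cB$ if and only if some $X^v$ is positive for $\cA$.

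\textbf{$\cB$ is $k$-tight.} Let $X_0,\dots,X_{k-1}$ be positive for $\cB$. For each $i<k$, choose $v_i\in V$ such that $X_i^{v_i}$ is positive for $\cA$. As $|V|=k+1$, there is $v\in V$ different from every $v_i$. Pick $a\in\cA_v$ having infinite intersection with every $X_i^{v_i}$. Then $a\times(V\setminus\{v\})$ belongs to $\cB$ and has infinite intersection with every $X_i$.

By Proposition \ref{normal}, $\cB$ is $(m,n)$-normal whenever $m+n\leq k$.

\textbf{$\cB$ is not $(m,n)$-normal if $m+n>k$.} We may assume that $m+n=k+1$. Partition $V$ into sets $P$ and $Q$ of sizes $m$ and $n$, and consider the following subsets of $\Psi(\cB)$:
$$F=\bigcap_{v\in P}\cl(N\times\{v\}),\qquad G=\bigcap_{v\in Q}\cl(N\times\{v\}).$$
No isolated point belongs to both sets, and no member of $\cB$ meets all the sets $N\times\{v\}$. Thus $F\cap G=\emptyset$.

Suppose that $U\supseteq F$ and $W\supseteq G$ are disjoint and open. Fix $p\in P$ and $q\in Q$. As $k\geq2$, we may also fix $r\in V\setminus\{p,q\}$. For every $a\in\cA_q$, the point $a\times(V\setminus\{q\})$ belongs to $F$, so $a\subseteq^*U^r$. In the same way, $a\subseteq^*W^r$ for every $a\in\cA_p$.

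Since $\cA_q$ is infinite, $U^r$ is positive for $\cA$. Hence some $a\in\cA_p$ has infinite intersection with $U^r$. This is impossible, because $a\subseteq^*W^r$ and $U^r\cap W^r=\emptyset$.
\end{proof}

Taking $k=n+1$, we obtain the remaining MAD examples mentioned in the introduction.

\begin{corollary}
For every $n\geq1$ there is a MAD family which is $n$-partly normal but not $(n+1)$-partly normal. In particular, there is a mildly normal MAD family which is not partly normal.\qed
\end{corollary}

There are partly normal almost disjoint families which are not quasi-normal \cite{Co}. For the families of Theorem \ref{levels}, $(m,n)$-normality depends only on $m+n$, so they do not distinguish these two properties.

\begin{question}
Is there, in ZFC, a partly normal MAD family which is not quasi-normal?
\end{question}

\end{document}
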